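\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gal}{\textup{Gal}}
\newcommand{\Hom}{\textup{Hom}}
\newcommand{\rg}{\textup{rank}}
\newcommand{\Sel}{\textup{Sel}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}[lemma]{Assumption}

\begin{document}
\title[A quadratic Riemann--Hurwitz law]{A quadratic Riemann--Hurwitz law for ideal class groups and fine Selmer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R23, 11R29, 11G10}
\keywords{false Tate extension, fine Selmer group, pseudo-null module, class number formula, Kida's formula}

\begin{abstract}
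Let $K_\infty/K$ be a two-dimensional $p$-adic Lie extension containing the cyclotomic $\Z_p$-extension. We study the $\Z_p$-ranks of the Iwasawa modules attached to ideal class groups and to fine Selmer groups over $K_\infty$. We prove unconditionally that these ranks grow at least quadratically with the number of ramified primes, and with the Mordell--Weil rank.

For example, if $\alpha\in\Z$ has $t\ge1$ prime factors different from $p$, then the class number of $\Q(\mu_{p^n},\alpha^{1/p^n})$ has $p$-adic valuation at least $(t-1)^2n-O(1)$. Genus theory accounts only for $(t-1)n$.

The bound is attained. For every regular prime $p\ge t^2-t+3$, $t\ge 2$, we find infinitely many $\alpha$ for which the $p$-class group of this field is $(\Z/p^n\Z)^{(t-1)^2}$ for all $n\ge1$.
\end{abstract}

\maketitle

\section{Introduction}\label{section:1}

Let $p$ be an odd prime. By a theorem of Iwasawa \cite{iwasawa}, the class number of the $n$-th layer of a $\Z_p$-extension has $p$-adic valuation $\mu p^n+\lambda n+\nu$ for large $n$. For cyclotomic $\Z_p$-extensions one expects that $\mu=0$, and $\lambda$ then plays the role of twice the genus of a curve. Kida \cite{kida} proved the corresponding Riemann--Hurwitz formula for CM-fields: in a $p$-extension, the minus part of $\lambda$ depends \emph{linearly} on the ramification.

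Now let $K_\infty/K$ be a $p$-adic Lie extension of dimension at least two which contains the cyclotomic $\Z_p$-extension. We write $Y(K_\infty)$ for the projective limit of the $p$-class groups of its finite subextensions, and $Y_A^{(K_\infty)}$ for the Pontryagin dual of the fine Selmer group of an abelian variety $A$. Kleine and M\"uller \cite{KM} compared the ranks, the $\mu$-invariants and two kinds of generalised $\lambda$-invariants of these modules. They also pointed out two gaps in the theory. First, the general class number formulas for non-commutative towers, such as Perbet's \cite{perbet}, describe only the class group modulo $p^n$, up to an error term. Second, it was not known whether $\lambda$-invariants of fine Selmer groups bound Mordell--Weil ranks.

All the invariants just mentioned vanish on pseudo-null modules, and Conjectures A and B of Coates and Sujatha \cite{CS} predict that the dual fine Selmer group of an elliptic curve is pseudo-null. (For recent progress on Conjecture~A see \cite{greenberg-large-p,he-yan}.) For class groups, Hachimori and Sharifi \cite{HS} deduced from Kida's formula that pseudo-nullity can fail in towers of CM-fields. No such failure is known in the false Tate extensions $\Q(\mu_{p^\infty},\alpha^{1/p^\infty})$, $\alpha\in\Q^\times$. It is therefore natural to ask how large these modules are when they are pseudo-null, and what replaces the Riemann--Hurwitz formula.

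We measure the size of a $\Z_p$-module $M$ by
\[ \lambda(M)=\dim_{\Q_p}(M\otimes_{\Z_p}\Q_p)\in\{0,1,\dots,\infty\}, \]
and we write $x_+=\max(x,0)$. Our first result shows that the dependence on the ramification is at least \emph{quadratic}.

\begin{thm}\label{thm:A}
Let $K$ be a number field with $r_1$ real and $r_2$ complex places, and let $\alpha\in K^\times$ be an element which is not a root of unity. Put $K_n=K(\mu_{p^n},\alpha^{1/p^n})$ and $K_\infty=\bigcup_nK_n$. Let $s$ be the number of finite primes $v$ of $K$ such that $v\mid p$ or $v(\alpha)\ne0$, and let
\[ b=\sum_{j\ge1}\bigl(s-2-jr_2-\lfloor j/2\rfloor r_1\bigr)_+ . \]
Then $\lambda(Y(K_\infty))\ge b$. Moreover, there is an $n_0$ such that the class group of $K_n$ has a quotient isomorphic to $(\Z/p^{n-n_0}\Z)^b$ for every $n\ge n_0$.

If $K=\Q$ and exactly $t\ge1$ primes different from $p$ occur in $\alpha$, then $b=(t-1)^2$.
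\end{thm}

No hypothesis on $\mu$-invariants is needed. For $K=\Q$, the summand with $j=1$ equals $t-1$ and is the contribution of genus theory. The next two results show that the value $(t-1)^2$ is the right one. Let $H=\Gal(K_\infty/K(\mu_{p^\infty}))$, and let $h$ be a topological generator of $H$.

\begin{thm}\label{thm:B}
Let $K=\Q$, let $p$ be regular and let $t\ge2$. There are infinitely many sets $\{\ell_1,\dots,\ell_t\}$ of $t$ primes different from $p$, and for each of them a non-zero polynomial $D\in\Q_p[x_0,\dots,x_t]$, with the following property. Suppose that
\[ \alpha=p^{a_0}\ell_1^{a_1}\cdots\ell_t^{a_t},\qquad p\nmid a_0\cdots a_t,\qquad D(a_0,\dots,a_t)\ne0 . \]
Then $Y(K_\infty)$ is a finitely generated torsion $\Z_p\llbracket H\rrbracket$-module, and hence is pseudo-null. Its characteristic power series vanishes at $h=1$ to order exactly $(t-1)^2$.
\end{thm}

If $p$ is large compared with $t$, then we can determine the whole $p$-class group in every layer.

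\begin{thm}\label{thm:C}
Let $t\ge2$ and let $p\ge t^2-t+3$ be a regular prime. There are infinitely many sets $\{\ell_1,\dots,\ell_t\}$ of $t$ primes different from $p$, and for each of them an integer $\alpha=p^{a_0}\ell_1^{a_1}\cdots\ell_t^{a_t}$ with $0<a_i<p$, such that the $p$-class group of $\Q(\mu_{p^n},\alpha^{1/p^n})$ is isomorphic to
\[ (\Z/p^n\Z)^{(t-1)^2} \]
for every $n\ge1$.
\end{thm}

For fine Selmer groups, the role of the ramified primes is taken by ramified primes of toric or of supersingular reduction.

\begin{thm}\label{thm:D}
Let $K_\infty/K$ be as in Theorem~\ref{thm:A}. Let $A$ be an abelian variety over $K$, and put $\delta=[K:\Q]\dim A$. Suppose that $v(\alpha)\neq0$ for each prime $v\nmid p$ of bad reduction.
\begin{enumerate}
\item[(a)] Let $\tau$ be the sum, over all $v\nmid p$, of the dimensions of the maximal split tori in the special fibres of the N\'eron model of $A$. Then
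\[ \lambda(Y_A^{(K_\infty)})\ge\sum_{j\ge2}(\tau-j\delta)_+ . \]
\item[(b)] Let $A$ be an elliptic curve defined over $\Q$, and let $K=\Q(A[p])$. Let $u$ be the number of primes $v\nmid6p$ of $K$ with $v(\alpha)\ne0$ which lie above primes of good supersingular reduction of $A/\Q$. Then
\[ \lambda(Y_A^{(K_\infty)})\ge\sum_{j\ge1}(2u-j\delta)_+ . \]
\end{enumerate}
\end{thm}

By Elkies' theorem \cite{elkies}, the number $u$ can be made arbitrarily large for every elliptic curve over $\Q$. Finally, in the commutative setting the Mordell--Weil rank is bounded by the \emph{square root} of the $\lambda$-invariant of the fine Selmer group.

\begin{thm}\label{thm:E}
Let $K_\infty/K$ be a $\Z_p^2$-extension containing the cyclotomic $\Z_p$-extension. Let $A$ be any abelian variety over $K$, and put $\delta=[K:\Q]\dim A$ and $\rho=\rg_\Z A(K)$. Then
\[ \lambda(Y_A^{(K_\infty)})\ge\sum_{j\ge1}(\rho-j\delta)_+,\qquad\text{and hence}\qquad \rho\le\delta+\sqrt{2\delta\,\lambda(Y_A^{(K_\infty)})}. \]
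\end{thm}

As a consequence, if $E/\Q$ has rank $r$ and has complex multiplication by an order of $K$, then $\lambda(Y(K(E[p^\infty])))\ge r(r-1)$ (Corollary~\ref{cor:CM}).

We do not prove Conjecture A or Conjecture B. Our lower bounds hold whether or not the modules are pseudo-null, and we establish pseudo-nullity only for the towers in Theorems~\ref{thm:B} and~\ref{thm:C}.

We now describe the method and its relation to earlier work. We filter the second Iwasawa cohomology group by the powers of $h-1$. Such filtrations are classical in genus theory. Sharifi \cite{sharifi} described the graded pieces in terms of Massey products, and Lam, Liu, Sharifi, Wake and Wang \cite{LLSWW} generalised this and derived lower bounds for $p$-ranks in certain Kummer extensions of $\Q(\mu_p)$. Our observation is that the relations which appear at each step all come from one module, the first Iwasawa cohomology group of the cyclotomic extension. At each character, this module needs only a number of generators which is independent of the ramification. Hence the graded pieces can shrink only slowly (Proposition~\ref{prop:key}). The count resembles the dimension estimates in Kim's work on the unit equation \cite{kim}. To prove that it is sharp, we express the vanishing of one graded piece by a determinant which is a polynomial in the exponents of $\alpha$, and we compute the leading term of this polynomial at $\alpha=p$.

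The lower bounds for class groups of division fields in \cite{SY,ohshita}, and for fine Mordell--Weil groups in \cite{wuthrich,lim}, are linear in the Mordell--Weil rank. For imaginary quadratic fields in which $p$ splits, the second Chern class formula of \cite{BCGKPST} relates pseudo-null modules to intersection numbers of two $p$-adic $L$-functions. This also suggests quadratic behaviour in the setting of Corollary~\ref{cor:CM}.

Section~\ref{section:2} fixes the notation. The filtration and the determinant are studied in Section~\ref{section:3}. Section~\ref{section:4} contains the descent to finite layers, and the theorems are proved in Section~\ref{section:5}.

\section{Background and notation}\label{section:2}

\subsection{General notation}
Throughout, $p$ is odd and $\kappa$ is the $p$-adic cyclotomic character. We write $M^\vee$ for the Pontryagin dual of $M$, $V^*$ for the dual of a vector space $V$, and $M(\eta)$ for the twist of $M$ by a character $\eta$.

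For a number field $L$, let $Y(L)$ be the $p$-part of its class group. If $\Sigma$ is a finite set of finite primes, then $Y_\Sigma(L)$ is the quotient of $Y(L)$ by the classes of the primes above $\Sigma$. For infinite extensions we take projective limits with respect to the norm maps.

The set $\Sigma$ will always contain the primes above $p$. Let $G_\Sigma$ be the Galois group of the maximal extension of $K$ unramified outside $\Sigma$ and infinity. It has $p$-cohomological dimension at most two. Let $V$ be a continuous representation of $G_\Sigma$ over $\F_p$ or over a finite extension of $\Q_p$, and put $h^i(V)=\dim H^i(G_\Sigma,V)$. Tate's Euler characteristic formula and Poitou--Tate duality (see \cite[Chapter~VIII]{NSW}) give
\begin{gather}
h^1(V)-h^2(V)=h^0(V)+r_2\dim V+\sum_{v\text{ real}}\dim V^{c_v=-1},\label{eq:euler}\\
h^2(V)\ge\sum_{v\in\Sigma}\dim H^0(K_v,V^*(1))-h^0(V^*(1)).\label{eq:h2}
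\end{gather}
Here $c_v$ is a complex conjugation at $v$.

\subsection{Two-dimensional extensions}\label{section:extensions}
Let $K^c$ be either $K(\mu_{p^\infty})$ or the cyclotomic $\Z_p$-extension of $K$. We consider Galois extensions $K_\infty/K$ which are unramified outside $\Sigma$ and infinity, contain $K^c$, and satisfy $H:=\Gal(K_\infty/K^c)\cong\Z_p$. We write
\[ G=\Gal(K_\infty/K),\qquad \Gamma=G/H,\qquad \Lambda=\Z_p\llbracket G\rrbracket,\qquad \Omega=\Z_p\llbracket\Gamma\rrbracket . \]
The group $\Gamma$ acts on $H$ through a character $\theta$. The kernel of $\Lambda\to\Omega$ is $I=(h-1)\Lambda$. For a $\Lambda$-module $M$ and $j\ge0$ we put
\[ M_j=I^jM/I^{j+1}M . \]
Multiplication by $h-1$ induces surjections of $\Omega$-modules $M_{j-1}(\theta)\to M_j$.

For a $\Z_p^2$-extension we have $\theta=1$. For a false Tate extension we take $K^c=K(\mu_{p^\infty})$, and then $\theta=\kappa$. In this case a choice of roots of $\alpha$ defines a Kummer cocycle $c_\alpha$, and $\sigma\mapsto(c_\alpha(\sigma),\kappa(\sigma))$ embeds $G$ into $\Z_p\rtimes\Z_p^\times$.

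\begin{lemma}\label{lemma:open}
If $v\mid p$ or $v(\alpha)\neq0$, then the decomposition groups of $v$ in $K(\mu_{p^\infty},\alpha^{1/p^\infty})/K$ are open in $\Z_p\rtimes\Z_p^\times$.
\end{lemma}
\begin{proof}
A decomposition group has open image under $\kappa$. If it meets $\Z_p$ trivially, then the class of $\alpha$ in $H^1(K_v,\Z_p(1))$ comes from the finite group $H^1(K_v(\mu_{p^\infty})/K_v,\Z_p(1))$. So $\alpha$ has finite order in the pro-$p$ completion of $K_v^\times$. This is impossible if $v(\alpha)\ne0$. It is also impossible if $v\mid p$, because $\alpha$ is not a root of unity.
\end{proof}

\subsection{Fine Selmer groups and Iwasawa cohomology}
The fine Selmer group $\Sel_{0,A}(L)$ consists of the classes in $H^1(L,A[p^\infty])$ which are trivial at every prime, and $Y_A^{(L)}=\Sel_{0,A}(L)^\vee$.

Let $T$ be a finitely generated $\Z_p$-module with a continuous action of $G_\Sigma$. An element $\sigma\in G_\Sigma$ acts on $\Lambda$ and on $\Omega$ by right multiplication with $\sigma^{-1}$. We put
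\[ Z=Z(T)=H^2(G_\Sigma,\Lambda\otimes T),\qquad U=U(T)=H^1(G_\Sigma,\Omega\otimes T). \]
These are finitely generated modules over $\Lambda$ and $\Omega$, respectively. We use the following standard facts (see \cite{CS,LS,nekovar}).

Since $H^2(G_\Sigma,-)$ is right exact, we have $Z_0=H^2(G_\Sigma,\Omega\otimes T)$ and $Z(T/pT)=Z/pZ$. For the same reason,
\begin{equation}\label{eq:coinv}
H^2(G_\Sigma,M\otimes T)\cong(M\otimes Z)_G
\end{equation}
for every continuous representation $M$ of $G$ of finite rank over $\Z_p$, $\F_p$ or $\Q_p$.

Suppose that $\Sigma$ contains the primes of bad reduction of $A$, and that $T$ is the Tate module of the dual abelian variety. Then there is an exact sequence
\begin{equation}\label{eq:PT}
0\to Y_A^{(K_\infty)}\to Z\to W:=\bigoplus_{v\in\Sigma}\Lambda\otimes_{\Z_p\llbracket D_v\rrbracket}\bigl(A(K_{\infty,v})[p^\infty]\bigr)^\vee ,
\end{equation}
where $D_v\subseteq G$ is a decomposition group of $v$.

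Now let $T=\Z_p(1)$. Let $L\subseteq K_\infty$ be a Galois extension of $K$ in which the set $\Sigma(L)$ of primes above $\Sigma$ is finite. Then there is an exact sequence
\begin{equation}\label{eq:class}
0\to Y_\Sigma(L)\to Z_{\Gal(K_\infty/L)}\to\Z_p[\Sigma(L)]\to\Z_p\to0 .
\end{equation}

\section{Auxiliary results}\label{section:3}

\subsection{Iwasawa modules}
We treat two cases simultaneously. In the first, $T$ is free over $\Z_p$ and $\eta\colon\Gamma\to\overline{\Q}_p^\times$ is a continuous character. In the second, $pT=0$ and $\eta$ has values in $\F_p^\times$.

Let $\Omega_\eta$ be the localisation at $\ker\eta$ of $\Omega$ in the first case, and of $\Omega/p\Omega$ in the second case. It is a discrete valuation ring. For a finitely generated module $M$, let $g_\eta(M)$ be the minimal number of generators of $M\otimes_\Omega\Omega_\eta$. The function $g_\eta$ is subadditive in exact sequences and satisfies $g_{\eta\theta}(M(\theta))=g_\eta(M)$. Since $\Omega_\eta$ is a discrete valuation ring, $g_\eta$ does not increase when we pass to a subquotient.

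Let $V_\eta$ be the representation $T\otimes\eta^{-1}$ over the residue field of $\Omega_\eta$, and put
\[ d(\eta)=h^1(V_\eta)-h^2(V_\eta). \]
By \eqref{eq:euler}, this number does not depend on $\Sigma$.

\begin{lemma}\label{lemma:generators}
We have $g_\eta(Z_0)=h^2(V_\eta)$. If $Z_0\otimes_\Omega\Omega_\eta$ is a torsion module, then $g_\eta(U)=d(\eta)$.
\end{lemma}
\begin{proof}
The complex $R\Gamma(G_\Sigma,\Omega\otimes T)\otimes_\Omega\Omega_\eta$ is perfect, and its reduction modulo a uniformiser $\pi$ computes the cohomology of $V_\eta$. After localising, we therefore have $H^2(G_\Sigma,V_\eta)=Z_0/\pi Z_0$ and an exact sequence
\[ 0\to U/\pi U\to H^1(G_\Sigma,V_\eta)\to Z_0[\pi]\to0 . \]
If $Z_0$ is torsion, then $Z_0[\pi]$ and $Z_0/\pi Z_0$ have the same dimension.
\end{proof}

\begin{prop}\label{prop:key}
Let $j\ge1$. The kernel of the surjection $Z_{j-1}(\theta)\to Z_j$ is a subquotient of $U$. In particular, if $Z_0\otimes_\Omega\Omega_{\eta\theta}$ is a torsion module, then
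\[ g_{\eta\theta}(Z_j)\ \ge\ g_\eta(Z_{j-1})-d(\eta\theta). \]
\end{prop}
\begin{proof}
Left multiplication by $h-1$ gives an exact sequence of $G_\Sigma$-modules
\[ 0\to\Lambda\otimes T\xrightarrow{\,h-1\,}\Lambda\otimes T\to\Omega\otimes T\to0 . \]
Its connecting homomorphism $\partial\colon U\to Z$ has image $Z^H$. For $g\in G$ we have
\[ g(h-1)=(h-1)\cdot\frac{h^{\theta(g)}-1}{h-1}\,g , \]
and the fraction acts on $Z^H$ as the scalar $\theta(g)$. Thus $\partial(gx)=\theta(g)g\partial(x)$, so $Z^H(\theta)$ is a quotient of the $\Omega$-module $U$.

Let $z\in I^{j-1}Z$ represent an element of the kernel. Then $(h-1)z=(h-1)^{j+1}z'$ for some $z'\in Z$, and $z-(h-1)^jz'$ lies in $Z^H$. Hence the kernel is a quotient of $(Z^H\cap I^{j-1}Z)(\theta)$. The inequality now follows from Lemma~\ref{lemma:generators}.
\end{proof}

\subsection{A determinant}\label{section:det}
In this subsection $K=\Q$, the prime $p$ is regular, and $t\ge2$. We put
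\[ N=2t-2 . \]
Let $k$ be either $\Q_p$ or $\F_p$. \emph{If $k=\F_p$, then we assume that $N<p-1$.} The characters $1,\kappa,\dots,\kappa^N$ with values in $k^\times$ are then distinct, and the exponential series is defined in $k[y]/(y^{N+1})$.

Let $\ell_1,\dots,\ell_t$ be distinct primes which are primitive roots modulo $p^2$, and let $\Sigma=\{p,\ell_1,\dots,\ell_t\}$. The field $\Q(\mu_{p^\infty})$ has exactly one prime above each element of $\Sigma$. Moreover, $Y(\Q(\mu_{p^n}))=0$ for all $n$, because $p$ is regular. For $T=\Z_p(1)$, the sequence \eqref{eq:class} therefore shows that
\begin{equation}\label{eq:Z0}
Z_0\cong\Z_p^t,\quad\text{with trivial action of }\Gamma .
\end{equation}
By \eqref{eq:coinv} and \eqref{eq:euler} we obtain $h^2(k(1))=t$, and for $1\le j\le N$
\begin{equation}\label{eq:dims}
h^2(k(1-j))=0,\qquad h^1(k(1-j))=d_j:=\begin{cases}1&\text{if $j=1$ or $j$ is even},\\0&\text{otherwise.}\end{cases}
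\end{equation}
Note that $d_1+\dots+d_N=t$.

Let $c_0,c_1,\dots,c_t$ be Kummer cocycles of $p,\ell_1,\dots,\ell_t$. Let $R$ be a finite-dimensional commutative $k$-algebra. For $a=(a_0,\dots,a_t)\in R^{t+1}$ we put $c_a=\sum_ia_ic_i$. We let $M(a)$ be the module $R[y]/(y^{N+1})$ with the action of $G_\Sigma$ given by
\[ (\sigma P)(y)=\kappa(\sigma)^{1-N}\exp\bigl(c_a(\sigma)y\bigr)\,P\bigl(\kappa(\sigma)y\bigr). \]
This is an action because $c_a(\sigma\tau)=c_a(\sigma)+\kappa(\sigma)c_a(\tau)$. The graded piece spanned by $y^{N-j}$ is $R(1-j)$.

\begin{lemma}\label{lemma:matrix}
There is a $t\times t$ matrix $B$ over $k[x_0,\dots,x_t]$ such that
\[ H^2(G_\Sigma,M(a))\cong\operatorname{coker}\bigl(B(a)\colon R^t\to R^t\bigr) \]
for all $R$ and $a$. Its determinant $D$ is either zero or homogeneous of degree $t^2-t+1$.
\end{lemma}
\begin{proof}
Let $(C,\partial_0)$ be the complex of continuous cochains of $G_\Sigma$ with values in $\bigoplus_{j=0}^Nk(1-j)\,y^{N-j}$, and let $\mathcal H$ be its cohomology. The cochain complex of $M(a)$ is $C\otimes_kR$ with the differential $\partial_0+\partial_a$, where
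\[ (\partial_af)(\sigma_0,\dots,\sigma_i)=\bigl(\exp(c_a(\sigma_0)y)-1\bigr)\cdot\sigma_0f(\sigma_1,\dots,\sigma_i) \]
and $\sigma_0$ acts on the right-hand side as it does on the direct sum. The operator $\partial_a$ strictly raises the degree in $y$. Its component which raises this degree by $m$ is a homogeneous polynomial of degree $m$ in $a$.

We split $C$ as a complex of vector spaces, in each $y$-degree separately. This gives maps $\iota\colon\mathcal H\to C$ and $\pi\colon C\to\mathcal H$ and a homotopy $\psi$ with $\pi\iota=1$ and $1-\iota\pi=\partial_0\psi+\psi\partial_0$. All of them preserve the $y$-degree, so $\psi\partial_a$ is nilpotent. By the homological perturbation lemma \cite{crainic}, the cochain complex of $M(a)$ is homotopy equivalent to $\mathcal H\otimes_kR$ with the differential
\[ \sum_{i\ge0}(-1)^i\,\pi\,\partial_a(\psi\partial_a)^i\,\iota . \]
This differential again strictly raises the $y$-degree, and its component raising it by $m$ is homogeneous of degree $m$ in $a$.

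By \eqref{eq:dims}, the space $\mathcal H^2$ has dimension $t$ and lies in $y$-degree $N$. Also $\mathcal H^3=0$. The part of $\mathcal H^1$ in $y$-degree $N$ is mapped to zero. The rest of $\mathcal H^1$ has one basis vector in $y$-degree $N-j$ for each $j\in\{1,2,4,\dots,2t-2\}$. We obtain a $t\times t$ matrix whose columns are homogeneous of these degrees. Their sum is $t^2-t+1$.
\end{proof}

To show that $D\ne0$ for suitable primes, we deform the module
\[ M^\circ=M(1,0,\dots,0), \]
which is unramified outside $p$. Let $\mathcal S$ be the open set of those $\sigma\in G_{\{p\}}$ for which $\kappa(\sigma)$ is a topological generator of $\Z_p^\times$. For $\sigma\in\mathcal S$ put
\[ e_\sigma=\exp\Bigl(\frac{c_0(\sigma)}{1-\kappa(\sigma)}\,y\Bigr). \]
The elements $y^ie_\sigma$, $0\le i\le N$, form a basis of $M^\circ$, and
\begin{equation}\label{eq:eigen}
\sigma(y^ie_\sigma)=\kappa(\sigma)^{1-N+i}\,y^ie_\sigma .
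\end{equation}
For a cocycle $x$ with values in $M^\circ$, let $\varphi_\sigma(x)$ be the coefficient of $y^{N-1}e_\sigma$ in $x(\sigma)$. Since $\sigma$ fixes $y^{N-1}e_\sigma$, this coefficient vanishes for coboundaries. So $\varphi_\sigma$ is a linear form on
\[ X=H^1(G_{\{p\}},M^\circ). \]

\begin{lemma}\label{lemma:forms}
There are $\sigma_1,\dots,\sigma_t\in\mathcal S$ such that $\varphi_{\sigma_1},\dots,\varphi_{\sigma_t}$ are linearly independent.
\end{lemma}
\begin{proof}
Exactly $t$ of the characters $\kappa^{1-N},\dots,\kappa^0,\kappa$ are odd. Hence $\dim X\ge t$ by \eqref{eq:euler}. It suffices to show that for each non-zero $x\in X$ there is a $\sigma\in\mathcal S$ with $\varphi_\sigma(x)\ne0$.

Let $\overline M=M^\circ/ky^N$, and let $\bar x$ be the image of $x$ in $H^1(G_{\{p\}},\overline M)$. The space $H^1(G_{\{p\}},k(1))$ is spanned by $c_0$, and $c_0y^N$ is the coboundary of $y^{N-1}$. Therefore $\bar x\ne0$. The value $\varphi_\sigma(x)$ depends only on $\bar x$, and $y^{N-1}e_\sigma=y^{N-1}$ in $\overline M$. Let $J\subseteq G_{\{p\}}$ be the subgroup fixing $\Q(\mu_{p^\infty},p^{1/p^\infty})$. It acts trivially on $M^\circ$, and $G_{\{p\}}/J=\Z_p\rtimes\Z_p^\times$. Fix $\sigma\in\mathcal S$.

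Suppose first that $\bar x|_J\ne0$. The span of $\bar x(J)$ is a non-zero subrepresentation of $\overline M$. It is stable under multiplication by $\exp(y)$, so it contains $y^{N-1}$. Hence there is a $\tau\in J$ such that the coefficient of $y^{N-1}e_\sigma$ in $x(\tau)$ is non-zero. We have $\tau\sigma\in\mathcal S$, $e_{\tau\sigma}=e_\sigma$ and $x(\tau\sigma)=x(\tau)+x(\sigma)$. So one of $\varphi_\sigma(x)$ and $\varphi_{\tau\sigma}(x)$ is non-zero.

Now suppose that $\bar x|_J=0$, so that $\bar x\in H^1(\Z_p\rtimes\Z_p^\times,\overline M)$. The group $\Z_p^\times$ acts on $H^1(\Z_p,\overline M)\cong(\overline M/y\overline M)(-1)$ through $\kappa^{-N}\ne1$. Moreover, $H^0(\Z_p,\overline M)=ky^{N-1}$. By the inflation-restriction sequence, $\bar x$ is represented by $f\cdot y^{N-1}$ for a non-zero continuous homomorphism $f\colon\Z_p^\times\to k$. Then $\varphi_\sigma(x)=f(\kappa(\sigma))\ne0$.
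\end{proof}

\begin{prop}\label{prop:nonzero}
There are infinitely many sets $\{\ell_1,\dots,\ell_t\}$ for which $D\neq0$.
\end{prop}
\begin{proof}
The condition in Lemma~\ref{lemma:forms} is open in $\mathcal S^t$. By Chebotarev's theorem we may take the $\sigma_i$ to be Frobenius elements at distinct primes $\ell_i$ outside any given finite set. These primes are primitive roots modulo $p^2$.

Let $R=k[\varepsilon]/(\varepsilon^2)$ and $a=(1,\varepsilon,\dots,\varepsilon)$. Consider the exact sequence
\[ 0\to M^\circ\xrightarrow{\ \varepsilon\ }M(a)\to M^\circ\to0 . \]
Its connecting homomorphism $\beta\colon H^1(G_\Sigma,M^\circ)\to H^2(G_\Sigma,M^\circ)$ is the cup product with $c_1+\dots+c_t$, taken with respect to the pairing $k(1)\otimes M^\circ\to M^\circ$, $1\otimes P\mapsto yP$.

By \eqref{eq:eigen}, the restriction of $M^\circ$ to the decomposition group at $\ell_i$ is the direct sum of the lines spanned by the $y^me_{\sigma_i}$. The line with $m=N$ is $k(1)$. Projecting onto this line and taking the local invariant defines a map
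\[ \operatorname{inv}_i\colon H^2(G_\Sigma,M^\circ)\to k . \]
Let $x\in X$. Its local component in the line with $m=N-1$ is the unramified homomorphism which sends Frobenius to $\varphi_{\sigma_i}(x)$. The cocycle $c_1+\dots+c_t$ is the Kummer cocycle of a uniformiser of $\Q_{\ell_i}$. Local class field theory therefore gives
\[ \operatorname{inv}_i(\beta(x))=\pm\varphi_{\sigma_i}(x), \]
with a sign which does not depend on $x$. Thus $\beta$ has rank at least $t$.

On the other hand, $h^2(M^\circ)\le t$ by Lemma~\ref{lemma:matrix}. It follows that $h^2(M^\circ)=t$, that $B(1,0,\dots,0)=0$, and that $\beta$ is surjective. Hence $H^2(G_\Sigma,M(a))\cong H^2(G_\Sigma,M^\circ)$ has dimension $t$ over $k$. Write $B(a)=\varepsilon B'$ with a matrix $B'$ over $k$. The cokernel of $B(a)$ has dimension $2t-\rg B'$, so $B'$ is invertible. Finally,
\[ D(1,x,\dots,x)\equiv x^t\det B'\pmod{x^{t+1}} , \]
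and therefore $D\ne0$.
\end{proof}

\section{Control theorems}\label{section:4}
In this section $T=\Z_p(1)$, the fields $K_n\subseteq K_\infty$ are as in Theorem~\ref{thm:A}, and $\Sigma$ is the set of primes $v$ with $v\mid p$ or $v(\alpha)\ne0$. Put $G_n=\Gal(K_\infty/K_n)$. By \eqref{eq:class}, the torsion submodule of $Z_{G_n}$ is $Y_\Sigma(K_n)$, and as $\Z_p$-modules
\begin{equation}\label{eq:control}
Z_{G_n}\cong Y_\Sigma(K_n)\oplus\Z_p^{|\Sigma(K_n)|-1}.
\end{equation}
This suffices for the lower bounds. For the exact formulas we work in the following setting.

\begin{ass}\label{ass}
We have $K=\Q$, the data $p$, $t$, $k$, $\ell_1,\dots,\ell_t$ are as in Section~\ref{section:det}, and $\alpha=p^{a_0}\ell_1^{a_1}\cdots\ell_t^{a_t}$ with integers $a_i$ prime to $p$.
\end{ass}

Under this assumption, $\alpha$ is not a $p$-th power in $\Q_p(\mu_{p^\infty})$, because $\Q_p(\alpha^{1/p})$ is not abelian over $\Q_p$. So $G=\Z_p\rtimes\Z_p^\times$, and $K_\infty$ has only one prime above $p$. Each $\ell_i$ is inert in $\Q(\mu_{p^\infty})$, and the prime above it is totally ramified in $K_\infty$. Thus $K_\infty$ has only one prime above $\ell_i$ as well.

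We choose the roots of $\alpha$ so that $c_\alpha=\sum_i a_ic_i$. We choose $h$ with $c_\alpha(h)=1$, and we identify $\Gamma$ with the subgroup of $G$ on which $c_\alpha$ vanishes. By \eqref{eq:Z0}, the module $Z_j$ is a quotient of $\Z_p(j)^t$.

\begin{lemma}\label{lemma:vanishing}
Suppose that Assumption~\ref{ass} holds and that $D(a)\ne0$ in $k$. Let $Z'=(Z/I^{N+1}Z)\otimes_{\Z_p}k$. Then $I^NZ'=0$.
\end{lemma}
\begin{proof}
The group $\Gamma$ acts on $Z'_j$ through $\kappa^j$, and these characters are distinct for $0\le j\le N$. So $Z'$ is the direct sum of its eigenspaces, and the eigenspace of $\kappa^N$ is $I^NZ'$. Suppose that it is non-zero. Then there is a non-zero linear form $f$ on $Z'$ with $f(\gamma z)=\kappa(\gamma)^Nf(z)$ for $\gamma\in\Gamma$.

Let $\nu$ be the nilpotent operator $\log h$ on $Z'$. It satisfies $h=\exp(\nu)$ and $\gamma\nu\gamma^{-1}=\kappa(\gamma)\nu$. Consequently the pairing
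\[ M(a)(-1)\times Z'\to k,\qquad (P,z)\mapsto f\bigl(P(-\nu)z\bigr), \]
is invariant under $h$ and under $\Gamma$. It is non-zero, so $H^2(G_\Sigma,M(a))\ne0$ by \eqref{eq:coinv}. This contradicts Lemma~\ref{lemma:matrix}, since $D(a)\neq0$.
\end{proof}

The next lemma will be used to pass from $Y_\Sigma(K_n)$ to $Y(K_n)$.

\begin{lemma}\label{lemma:genus}
Suppose that Assumption~\ref{ass} holds, and let $1\le n\le\infty$.
\begin{enumerate}
\item[(a)] The kernel $C_n$ of $Y(K_n)\to Y_\Sigma(K_n)$ is finitely generated over $\Z_p$, and $G$ acts trivially on it.
\item[(b)] The group $\Gamma$ acts on $Y(K_n)_j$ through $\kappa^{j+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $n$ is finite. The group $C_n$ is generated by the classes of $t+1$ primes, each of which is fixed by $G$. This proves (a).

For (b) it suffices to treat $j=0$. Let $F$ be the unramified abelian extension of $K_n$ with Galois group $Y(K_n)_0$. Since $K_n/\Q(\mu_{p^n})$ is cyclic, the field $F$ is an abelian $p$-extension of $\Q(\mu_{p^n})$. As $p$ is regular, $\Gal(F/\Q(\mu_{p^n}))$ is generated by the inertia groups of the primes above $\Sigma$. Each of these is normal in $\Gal(F/\Q)$ and injects into $\Gal(K_n/\Q(\mu_{p^n}))\cong\mu_{p^n}$. So $\Gamma$ acts on $\Gal(F/\Q(\mu_{p^n}))$ through $\kappa$.

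The case $n=\infty$ follows by passing to the limit.
\end{proof}

\section{Main theorems}\label{section:5}
If $M$ is a $G$-module with $\lambda(M)<\infty$, then $[M:\eta]$ denotes the multiplicity of the character $\eta$ as a composition factor of $M\otimes\overline{\Q}_p$.

\subsection{False Tate extensions}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We use the notation of the beginning of Section~\ref{section:4}. By \eqref{eq:class} and Iwasawa's theorem, $Z_0$ is a torsion $\Omega$-module. Applying \eqref{eq:class} to $L=K$ gives $g_1(Z_0)=s-1$. We have $V_{\kappa^i}=\Q_p(1-i)$. So \eqref{eq:euler} shows that $d(\kappa)=r_2+1$, that $d(\kappa^i)=r_1+r_2$ for even $i$, and that $d(\kappa^i)=r_2$ for odd $i\ge3$. By Proposition~\ref{prop:key} and induction,
\begin{equation}\label{eq:bj}
g_{\kappa^j}(Z_j)\ \ge\ b_j:=\bigl(s-2-jr_2-\lfloor j/2\rfloor r_1\bigr)_+\qquad(j\ge1).
\end{equation}

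Choose $m$ such that $b_j=0$ for $j\ge m$. Let $M$ be the quotient of $Z/I^mZ$ by its $\Z_p$-torsion. Each $Z_j$ is a quotient of a twist of $Z_0$, so $M$ is free of finite rank over $\Z_p$. By \eqref{eq:bj} we have $[M:\kappa^j]\ge b_j$ for $j\geq1$.

By Lemma~\ref{lemma:open} the set $\Sigma(K_\infty)$ is finite. So $Q=Z/Y_\Sigma(K_\infty)$ is $\Z_p$-free of rank $f=|\Sigma(K_\infty)|-1$, and $G$ acts on it through a finite quotient. Let $M'$ be the image of $Z$ in $M\oplus Q$. It surjects onto $M$ and onto $Q$, and no $\kappa^j$ with $j\ge1$ occurs in $Q$. Hence $\lambda(M')\ge b+f$. The kernel of $M'\to Q$ is a quotient of $Y_\Sigma(K_\infty)$. Therefore $\lambda(Y(K_\infty))\ge b$.

For large $n$ we have $G_n=p^n\Z_p\rtimes(1+p^n\Z_p)$. Choose $n_0$ such that this holds for $n\ge n_0$, and such that $G_{n_0}$ acts trivially on $\Sigma(K_\infty)$ and on $M'/pM'$. The group $G_n$ is topologically generated by $p^{n-n_0}$-th powers of elements of $G_{n_0}$, so it acts trivially on $M'/p^{n-n_0}M'$. By \eqref{eq:control}, the group $Y_\Sigma(K_n)\oplus\Z_p^f$ surjects onto $(\Z/p^{n-n_0}\Z)^{b+f}$. Hence $Y_\Sigma(K_n)$ has at least $b$ cyclic factors of order at least $p^{n-n_0}$ when $n>n_0$.

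Finally, if $K=\Q$, then $s=t+1$ and
\[ b=\sum_{j\ge1}\bigl(t-1-\lfloor j/2\rfloor\bigr)_+=(t-1)+2\sum_{i=1}^{t-2}i=(t-1)^2 .\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $\Sigma$ be as in the previous proof, and let $T$ be the Tate module of the dual of $A$. By Lemma~\ref{lemma:open}, the module $W$ in \eqref{eq:PT} satisfies $\lambda(W)<\infty$. We may assume that $\lambda(Y_A^{(K_\infty)})<\infty$. Then $\lambda(Z)<\infty$, and $Z_0$ is a torsion $\Omega$-module.

An abelian variety has only finitely many torsion points over $K(\mu_{p^\infty})$ (see \cite{ribet}). Hence $h^0$ vanishes for $V_\eta$ and for $V_\eta^*(1)=V_pA\otimes\eta$, for every character $\eta$ of $\Gamma$. Both eigenspaces of a complex conjugation on $V_\eta$ have dimension $\dim A$. So $d(\eta)=\delta$ by \eqref{eq:euler}. Lemma~\ref{lemma:generators}, Proposition~\ref{prop:key} and \eqref{eq:h2} now give
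\begin{equation}\label{eq:fine}
[Z:\eta\kappa^j]\ \ge\ g_{\eta\kappa^j}(Z_j)\ \ge\ \sum_{v\in\Sigma}\dim H^0(K_v,V_pA\otimes\eta)-j\delta .
\end{equation}

We claim that $[W:\kappa^x]=0$ if $x$ is a positive integer, and also if $\mu_p\subseteq K$ and $x$ is a positive half-integer. Otherwise there is a $v\in\Sigma$ such that $\kappa^{-x}$ is a subquotient of $V_pA$ over some finite extension of $K_v$. If $v\mid p$, this contradicts the fact that the Hodge--Tate weights of $V_pA$ are those of $1$ and $\kappa$. If $v\nmid p$, it contradicts the fact that the eigenvalues of Frobenius on $V_pA$ are algebraic integers. This proves the claim. For these $x$ we thus have $[Y_A^{(K_\infty)}:\kappa^x]=[Z:\kappa^x]$.

(a) A split torus of dimension $e$ in the special fibre at $v\nmid p$ gives a subrepresentation $\Q_p(1)^e$ of $V_pA$ over $K_v$. We apply \eqref{eq:fine} with $\eta=\kappa^{-1}$ and sum over $j\ge2$.

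(b) Let $v\mid\ell$ be one of the $u$ primes, and let $f$ be its residue degree. Since $\ell\ge5$, the Frobenius at $\ell$ has trace zero on $V_pA$, and its square is $-\ell$. Its $f$-th power acts trivially on $A[p]$, and so has non-zero trace. Hence $f$ is even, and the Frobenius at $v$ is the scalar $(-\ell)^{f/2}$. This scalar is congruent to $1$ modulo $p$ and has square $\ell^f$. Therefore $\dim H^0(K_v,V_pA\otimes\kappa^{-1/2})=2$. We apply \eqref{eq:fine} with $\eta=\kappa^{-1/2}$ and sum over $j\ge1$.
\end{proof}

\subsection{$\Z_p^2$-extensions}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Let $\Sigma$ consist of the primes above $p$ and the primes of bad reduction, and let $T$ be the Tate module of the dual of $A$. We may assume that $\lambda(Y_A^{(K_\infty)})<\infty$.

Let $\mathfrak a$ be the augmentation ideal of the commutative ring $\Lambda$. The group
\[ W/\mathfrak aW=\bigoplus_{v\in\Sigma}\bigl(A(K_v)[p^\infty]\bigr)^\vee \]
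is finite, so $W_{\mathfrak a}=0$ by Nakayama's lemma. By \eqref{eq:PT}, the localisation $Z_{\mathfrak a}$ has finite length, equal to $[Y_A^{(K_\infty)}:1]$. In particular, Proposition~\ref{prop:key} applies with $\eta=\theta=1$.

We have $d(1)=\delta$ by \eqref{eq:euler}, and the Kummer map gives $h^1(V_1)\ge\rho$. Hence $g_1(Z_0)=h^2(V_1)\ge\rho-\delta$. By induction, $g_1(Z_j)\ge\rho-(j+1)\delta$. Summing over $j\geq0$, we obtain
\begin{equation}\label{eq:MW}
[Y_A^{(K_\infty)}:1]\ \ge\ \sum_{j\ge1}(\rho-j\delta)_+ .
\end{equation}
If $\rho\ge\delta$, then this sum is at least $\int_1^{\rho/\delta}(\rho-x\delta)\,dx=(\rho-\delta)^2/(2\delta)$.
\end{proof}

\begin{cor}\label{cor:CM}
Let $E/\Q$ be an elliptic curve of rank $r$ with complex multiplication by an order of $K$, and let $L=K(E[p^\infty])$. Then $\lambda(Y(L))\ge r(r-1)$.
\end{cor}
\begin{proof}
We may assume that $\lambda(Y(L))<\infty$. The field $L$ is a finite extension of the $\Z_p^2$-extension $K_\infty$ of $K$. The kernel of the restriction map
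\[ \Sel_{0,E}(K_\infty)\to\Sel_{0,E}(L)\subseteq\Hom(Y(L),E[p^\infty]) \]
is killed by $[L:K_\infty]$. So $Y_E^{(K_\infty)}\otimes\Q_p$ is a quotient of $Y(L)\otimes(V_pE)^*$. Over $\overline{\Q}_p$, the representation $V_pE$ is the sum of two distinct characters $\chi$ and $\chi'$ of $\Gal(L/K)$. We apply \eqref{eq:MW} with $\rho=2r$ and $\delta=2$ and find that
\[ r(r-1)\le[Y(L):\chi]+[Y(L):\chi']\le\lambda(Y(L)).\qedhere \]
\end{proof}

\subsection{Exact formulas}
For $K=\Q$, the numbers in \eqref{eq:dims} and \eqref{eq:bj} are related by
\begin{equation}\label{eq:sum}
d_{j+1}+\dots+d_N=t-1-\lfloor j/2\rfloor=b_j\qquad(1\le j\le N).
\end{equation}
So if the $N$-th graded piece vanishes, then Proposition~\ref{prop:key}, read backwards, turns the lower bounds into equalities.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $k=\Q_p$, and choose the $\ell_i$ as in Proposition~\ref{prop:nonzero}. Let $D$ be the polynomial from Lemma~\ref{lemma:matrix}. By \eqref{eq:Z0} and Nakayama's lemma, $Z$ is finitely generated over $\Z_p\llbracket H\rrbracket$. By Lemma~\ref{lemma:vanishing} we have $\lambda(Z_N)=0$. Hence $Z$ is a torsion $\Z_p\llbracket H\rrbracket$-module, and its characteristic power series vanishes at $h=1$ to order $\sum_{j<N}\lambda(Z_j)$.

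Since $Z_j$ is a quotient of $\Z_p(j)^t$, we have $\lambda(Z_j)=g_{\kappa^j}(Z_j)$. Proposition~\ref{prop:key} gives $\lambda(Z_{j-1})\le\lambda(Z_j)+d_j$. Together with \eqref{eq:sum} and \eqref{eq:bj}, this shows that $\lambda(Z_j)=b_j$ for $1\le j\le N$. The order of vanishing for $Z$ is therefore $t+(t-1)^2$. By \eqref{eq:class}, the quotient $Z/Y_\Sigma(K_\infty)$ is $\Z_p^t$ with trivial action. So the order of vanishing for $Y_\Sigma(K_\infty)$ is $(t-1)^2$.

By Lemma~\ref{lemma:genus}(a), the module $Y(K_\infty)$ is also finitely generated and torsion over $\Z_p\llbracket H\rrbracket$. Such a module is pseudo-null over $\Lambda$ by a result of Venjakob \cite{venjakob}. By Lemma~\ref{lemma:genus}(b), the trivial character of $G$ does not occur in the $(h-1)$-primary part of $Y(K_\infty)\otimes\Q_p$. Hence $C_\infty$ is finite, and the order of vanishing for $Y(K_\infty)$ is $(t-1)^2$.
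\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The hypothesis on $p$ implies that $N<p-1$. Let $k=\F_p$, and choose the $\ell_i$ as in Proposition~\ref{prop:nonzero}. The polynomial $D$ is non-zero, of degree $t^2-t+1\le p-2$. So it does not vanish on all of $(\F_p^\times)^{t+1}$. Choose integers $0<a_i<p$ with $D(a)\ne0$.

\emph{Step 1: the structure of $Z$.} Let $\overline Z=Z/pZ=Z(\F_p(1))$. By Lemma~\ref{lemma:vanishing} we have $\overline Z_N=0$, and so $I^N\overline Z=0$ by Nakayama's lemma. The module $\overline Z_j$ is a quotient of $\F_p(j)^t$. Proposition~\ref{prop:key}, applied to $T=\F_p(1)$, therefore gives $\dim\overline Z_{j-1}\le\dim\overline Z_j+d_j$ for $1\le j\le N$. By \eqref{eq:Z0} and \eqref{eq:sum},
\[ \dim_{\F_p}\overline Z\le t+(t-1)^2 . \]
On the other hand, $\lambda(Z/I^NZ)\ge t+(t-1)^2$ by \eqref{eq:Z0} and \eqref{eq:bj}. Hence $Z$ is $\Z_p$-free of rank $t+(t-1)^2$, and $I^NZ=0$.

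The characters $1,\kappa,\dots,\kappa^{N-1}$ are distinct modulo $p$. So $Z=\bigoplus_{j=0}^{N-1}Z^{(j)}$, where $\Gamma$ acts on $Z^{(j)}$ through $\kappa^j$. The submodule $IZ=\bigoplus_{j\ge1}Z^{(j)}$ is free of rank $(t-1)^2$.

\emph{Step 2: descent.} Let $n\ge1$. The group $G_n$ is topologically generated by $h^{p^n}$ and by the element $\gamma_n\in\Gamma$ with $\kappa(\gamma_n)=1+p^n$. For $0<j<p$, the number $(1+p^n)^j-1$ has valuation $n$. So $(\gamma_n-1)Z=p^nIZ$. For $0<i<p$, the binomial coefficient $\binom{p^n}{i}$ is divisible by $p^n$. Since $(h-1)^NZ=0$, this gives $(h^{p^n}-1)Z\subseteq p^nIZ$. Therefore $Z_{G_n}=Z/p^nIZ$. Its torsion submodule is
\[ Y_\Sigma(K_n)\cong IZ/p^nIZ\cong(\Z/p^n\Z)^{(t-1)^2}. \]

\emph{Step 3: the full class group.} The module $Y_\Sigma(K_n)$ is killed by $I^{N-1}$. Hence $I^{N-1}Y(K_n)\subseteq C_n$. By Lemma~\ref{lemma:genus}, the group $\Gamma$ acts on $Y(K_n)_{N-1}$ both trivially and through $\kappa^N$. Since $\kappa^N$ is non-trivial modulo $p$, we get $Y(K_n)_{N-1}=0$, and so $I^{N-1}Y(K_n)=0$. By Lemma~\ref{lemma:genus}(b), the composition factors of $Y(K_n)$ are then among $\F_p(1),\dots,\F_p(N-1)$. None of these is trivial, so $C_n=0$. Thus $Y(K_n)=Y_\Sigma(K_n)$.
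\end{proof}

\end{document}
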